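# ON THE PERSISTENCE OF THE SHEAR-FREE CONDITION IN ACCELERATED FLUIDS WITHOUT SYMMETRY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which initial data of a self-gravitating barotropic fluid evolve without shear, assuming neither symmetry nor geodesic motion. Let the flow be irrotational and the equation of state analytic. If the shear and its first three time derivatives vanish on a comoving slice with nonzero expansion, then the shear vanishes in the whole Cauchy development. If the expansion is zero on the slice, five derivatives suffice. Both numbers are optimal, and the criterion reduces to three explicit tensor equations on the data. Extensions to tilted hypersurfaces, rotation and causal shear viscosity are given. For geodesic flows of arbitrary matter we obtain a necessary and sufficient condition for Lyapunov stability, which shows that positive expansion is not enough.

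## 1. Introduction

Friedmann universes, static stars and many exact models of collapse move without shear. Herrera, Di Prisco and Ospino [1] posed two problems about this property:

- *Persistence.* Which flows that start without shear never acquire any?
- *Lyapunov stability.* When does a small initial shear stay small?

They treated spherically symmetric geodesic fluids. There the shear is driven by one scalar $Y_{TF}$, the trace-free part of the electric Riemann tensor, and it stays zero if $Y_{TF}$ vanishes at all times. They also argued that, when $Y_{TF}=0$, positive expansion keeps a small shear small. Accelerated fluids were left open.

Mimoso, Le Delliou and Mena [2] included acceleration in spherical symmetry, and Herrera et al. [3] treated axially symmetric geodesic fluids. These criteria also require a source term to vanish throughout the evolution, so they cannot be tested on initial data. For irrotational dust there is an initial data criterion: vanishing shear and electric Weyl curvature are preserved [4].

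For fluids with pressure, the closest results assume that the shear already vanishes on an open region of spacetime. Collins and Wainwright [5] showed that such irrotational, expanding barotropic flows are Friedmann, Wyman or special plane-symmetric solutions. A recent preprint of Bassett [6] proves the conjecture that a shear-free barotropic fluid cannot both rotate and expand.

Our main result, Theorem 1, solves the persistence problem for barotropic fluids with acceleration and without symmetry. Finitely many conditions at one instant decide the matter, and we find the optimal number. To our knowledge, no such criterion was known for a fluid with pressure gradients.

Section 2 fixes the equations. Section 3 derives a hierarchy of evolution equations for the source of the shear, and Section 4 studies the function of the equation of state that terminates it. Persistence is proved in Section 5. Section 6 treats Lyapunov stability for geodesic flows, and Section 7 discusses the results.

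## 2. MATTER, KINEMATICS AND FIELD EQUATIONS

We consider $G_{\alpha\beta}=8\pi T_{\alpha\beta}$ with

$$T_{\alpha\beta}=(\mu+p)V_\alpha V_\beta+p\,g_{\alpha\beta}.$$

Through Section 5, $p(\mu)$ is real analytic on an open interval, with

$$\mu+p>0,\qquad 0<dp/d\mu\le 1 .$$

A cosmological constant can be absorbed in $\mu$ and $p$. The acceleration, shear, vorticity and expansion of $V$ are $a$, $\sigma$, $\omega$ and $\Theta=3H$.

Solutions are smooth but not assumed analytic. The spacetime $M$ is globally hyperbolic, with a connected spacelike Cauchy hypersurface $\Sigma$ that need not be compact or complete. We call $\Sigma$ *comoving* if it is orthogonal to $V$.

We use local existence and uniqueness for the Einstein–Euler system [7]. Smooth data satisfying the constraints have a development. Two developments of the same data agree near the initial hypersurface, up to a diffeomorphism preserving $g$, $\mu$ and $V$.

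A field *vanishes to order $k$* on a spacelike hypersurface if it vanishes there together with its first $k$ derivatives along $V$. Since $V$ is transverse, all its partial derivatives of order at most $k$ then vanish there.

### 2.1 Comoving variables

Define functions of $\mu$ by

$$\frac{dA}{A}=-\frac{dp}{\mu+p},\qquad \frac{d\ell}{\ell}=-\frac{d\mu}{3(\mu+p)},\qquad d\psi=\frac{d\ell}{A\ell}. \tag{1}$$

The function $\psi$ is strictly monotone. We use it as the thermodynamic variable and write a prime for $d/d\psi$. With $\lambda=A'/A$,

$$\ell'=A\ell,\qquad \mu'=-3A(\mu+p),\qquad p'=-\lambda(\mu+p),\qquad \lambda=3A\,\frac{dp}{d\mu}>0. \tag{2}$$

The conservation laws become $AV^\alpha\psi_{,\alpha}=H$ and $a_\alpha=\lambda D_\alpha\psi$, where $D$ is the derivative orthogonal to $V$.

The second law says that the one-form $\theta=-V_\alpha dx^\alpha/A$ is invariant under the flow of $AV$. Since $d\theta=0$ exactly where $\omega=0$, a vorticity that vanishes on $\Sigma$ vanishes everywhere. In local coordinates with $AV=\partial_t$,

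$$ds^2=-A^2(dt+w_i\,dx^i)^2+\ell^2h_{ij}\,dx^idx^j ,$$

$$\partial_tw_i=0,\qquad \psi_t=H,\qquad \partial_th_{ij}=2A\ell^{-2}\sigma_{ij}. \tag{3}$$

This conformal splitting is standard in work on shear-free flows; see for example [8]. Unless stated otherwise we assume $\omega=0$ and choose $w_i=0$, so that $\theta=dt$.

### 2.2 The Einstein equations

Let $D$, $\Delta$, $R_{ij}$ and $R$ refer to $\gamma=\ell^2h$. The field equations are

$$R+6H^2-\sigma_{ij}\sigma^{ij}=16\pi\mu, \tag{4}$$

$$2\,\partial_iH=D^j\sigma_{ij}, \tag{5}$$

$$3H_t=\Delta A-A\left[3H^2+\sigma_{ij}\sigma^{ij}+4\pi(\mu+3p)\right], \tag{6}$$

$$\partial_t\sigma^i{}_j+3AH\sigma^i{}_j=\left[D^iD_jA-AR^i{}_j\right]^{TF}, \tag{7}$$

where $TF$ denotes the trace-free part.

## 3. THE EVOLUTION EQUATIONS FOR THE SHEAR AND ITS SOURCE

Let $\nabla$ be the connection of $h$, and set

$$X=[\nabla\nabla\psi]^{TF},\qquad Q=[d\psi\otimes d\psi]^{TF},\qquad Z=[\mathrm{Ric}(h)]^{TF}.$$

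All three are spatial tensors. The conformal transformation rules and $\ell'=A\ell$ give

$$[\mathrm{Ric}(\gamma)]^{TF}=Z-AX-(A'-A^2)Q,$$

$$[DDA]^{TF}=A'X+(A''-2AA')Q,\qquad X=[DD\psi]^{TF}+2AQ .$$

Introduce two functions of the equation of state,

$$\alpha=A+\lambda,\qquad \beta=\lambda'+\lambda^2-A\lambda-A^2 . \tag{8}$$

For $s$ in the domain of $\alpha$ and $\beta$, put

$$F(s)=\alpha(s)X+\beta(s)Q-Z,\qquad F_n=\partial_s^nF\big|_{s=\psi}. \tag{9}$$

Then (7) reads

$$\partial_t\sigma^i{}_j+3AH\sigma^i{}_j=A\gamma^{ik}(F_0)_{kj}. \tag{10}$$

On a comoving slice without shear, $F_0=[D_ia_j+a_ia_j-Y_{ij}]^{TF}$, where $Y_{\alpha\beta}=R_{\alpha\gamma\beta\delta}V^\gamma V^\delta$. Thus $-F_0$ is the accelerated counterpart of $Y_{TF}$. The equation of state determines how it evolves, as we now show.

Write $\mathcal S_j$ for any expression linear in $\sigma$ and its spatial derivatives up to order $j$, with smooth coefficients that may depend on the solution. By (3) and (5), $\partial_th=\mathcal S_0$ and $\partial_t\partial_i\psi=\mathcal S_1$. Hence

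$$\partial_tX,\ \partial_tQ,\ \partial_tZ=\mathcal S_2, \tag{11}$$

and therefore

$$\partial_tF_n=HF_{n+1}+\mathcal S_2,\qquad n=0,1,2,\dots \tag{12}$$

Suppose that $\sigma$ vanishes to order $k\geq1$ on a spacelike hypersurface $S$. By (10), $\partial_t^jF_0=0$ on $S$ for $j\le k-1$. When these derivatives are computed from (12), the error terms contain at most $j+1\le k$ derivatives of $\sigma$, so they vanish on $S$. We obtain, on $S$,

$$\begin{aligned}
&F_0=0 &&(k\ge1),\\
&HF_1=0 &&(k\ge2),\\
&H_tF_1+H^2F_2=0 &&(k\ge3),\\
&H_{ttt}F_1+3H_t^2F_2=0\quad\text{where }H=0 &&(k\ge5).
\end{aligned} \tag{13}$$

Similarly, differentiating (6) gives $H_{tt}=bH+\mathcal S_2$, with

$$3b=\Delta(A')-2A\Delta A+|DA|^2-6AH_t-3A'H^2-4\pi[A(\mu+3p)]'.$$

If $k\ge2$, this and (5) give, at the points of $S$,

$$dH=H_t\,\theta,\qquad dH_t=bH\,\theta. \tag{14}$$

Along any curve in $S$ this is a linear homogeneous system of ordinary differential equations. So *on a connected $S$, the pair $(H,H_t)$ vanishes either everywhere or nowhere.*

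## 4. THE WRONSKIAN OF THE EQUATION OF STATE

The hierarchy (12) is infinite, but only its first three members matter. The reason lies in the function

$$W=\alpha'\beta''-\alpha''\beta',$$

which is analytic and depends only on the equation of state. From (9),

$$\alpha'F_2-\alpha''F_1=WQ. \tag{15}$$

If $dp/d\mu=w$ is constant, then $A'=3wA^2$ and

$$\alpha=(1+3w)A,\qquad \beta=(3w-1)(6w+1)A^2,\qquad W=54w^3(9w^2-1)(6w+1)A^6. \tag{16}$$

We shall impose a mild condition on $\Sigma$.

**(R)** There is no nonempty open subset of $\Sigma$ on which $a\neq0$ and $\psi$ is constant and equal to an isolated zero of $W$.

Condition (R) holds for *every comoving slice*, because there constant $\psi$ means $a=0$. By (16), it also holds for *every* $\Sigma$ when $dp/d\mu$ is constant.

**Lemma 1.** *Assume (R), and let $\sigma$ vanish to order 1 on $\Sigma$. If $F_1=F_2=0$ on $\Sigma$, then $F(s)=0$ on $\Sigma$ for every $s$.*

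*Proof.* Since $F_0=0$, it suffices to show that $F(s)$ is independent of $s$.

Suppose first that $W\equiv0$. Analytic functions with zero Wronskian are linearly dependent, so $(\alpha',\beta')=\varphi(s)\,(c_1,c_2)$ with constants $c_1,c_2$. From (8), $\beta=\alpha'+\alpha^2-4A\alpha+2A^2$, and hence

$$\beta'=\alpha''+(2\alpha-4A)\alpha'-4A\lambda^2 .$$

As $A\lambda^2>0$, the functions $\varphi$ and $\varphi'$ have no common zero. Thus $F_1=F_2=0$ implies $c_1X+c_2Q=0$, and so $\partial_sF\equiv0$.

Now suppose that $W\not\equiv0$, so that its zeros are isolated. Where $W(\psi)\ne0$, the equations $F_1=F_2=0$ give $X=Q=0$.

On the interior in $\Sigma$ of the set $\{W(\psi)=0\}$, the function $\psi$ is locally constant, so (R) gives $\partial_i\psi=0$. By (5), $\partial_t\partial_i\psi=0$ there as well. All first derivatives of $\partial_i\psi$ therefore vanish on this set, and again $X=Q=0$.

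The union of the two sets is dense in $\Sigma$, so $X=Q=0$ on all of $\Sigma$. ∎

## 5. THE ACCELERATED FLUID

### 5.1 Persistence

**Theorem 1.** *Let $\omega=0$ on $\Sigma$, and assume (R). Then $\sigma=0$ throughout $M$ in each of the following cases:*

*(a) $\sigma$ vanishes to order 3 on $\Sigma$, and $\Theta\ne0$ on a dense subset of $\Sigma$;*

*(b) $\sigma$ vanishes to order 5 on $\Sigma$.*

*Neither order can be lowered, even for comoving slices.*

We construct an exactly shear-free solution with the same local Cauchy data, invoke uniqueness, and then extend the conclusion to all of $M$. Optimality is proved in Section 5.2.

In the next two lemmas, $S=\{t=f(x)\}$ is a small piece of a spacelike hypersurface, and $z=t-f(x)$. The first lemma is a version of the Killing development construction [9].

**Lemma 2.** *If $\sigma$ and $\Theta$ vanish to order 1 on $S$, then both vanish near $S$. The vorticity may be nonzero here.*

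*Proof.* Let $\psi_0(x)$ and $h_0(x)$ be the values of $\psi$ and $h$ on $S$. By (3), $\psi-\psi_0$ and $h-h_0$ are $O(z^3)$. Replacing $(\psi,h)$ by $(\psi_0,h_0)$ therefore gives a metric and fluid that satisfy the Einstein equations on $S$ and have the same Cauchy data.

These fields are independent of $t$, so they satisfy the equations near $S$ too. They have $\sigma=\Theta=0$, and local uniqueness finishes the proof. ∎

**Lemma 3.** *If $\sigma$ vanishes to order 3 on $S$, and $F(s)=0$ on $S$ for all $s$, then $\sigma=0$ near $S$.*

*Proof.* We work near a point $o\in S$.

*Step 1: freezing the spatial data.* Let $h_0(x)$ and $\xi_i(x)$ be the values of $h$ and $\partial_i\psi$ on $S$. Equations (3) and (5) give

$$h=h_0+O(z^5),\qquad \partial_i\psi=\xi_i+O(z^4).$$

Taking the curl and evaluating on $S$ shows that $\xi$ is closed. Write $\xi=d\psi_0$ and $\chi=\psi-\psi_0(x)$, normalized by $\chi(o)=0$. Then $\partial_i\chi=O(z^4)$. On $S$, the tensors $X,Q,Z$ coincide with those built from $(h_0,\psi_0)$.

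For a small parameter $T$, evaluate $A,\ell,\mu,p$ at $\psi_0(x)+T$, and set $\gamma_T=\ell^2h_0$. Because $F(s)\equiv0$,

$$\left[D_iD_jA-AR_{ij}\right]^{TF}=0\quad\text{for every metric }\gamma_T. \tag{17}$$

*Step 2: the Hamiltonian constraint.* Define

$$U(T,x)=\tfrac16\left(16\pi\mu-R[\gamma_T]\right).$$

We claim that $U$ is independent of $x$. Since $\partial_T\gamma_T=2A\gamma_T$,

$$\partial_TR=-2AR-4\Delta A. \tag{18}$$

The divergence of (17), with the contracted Bianchi identity, gives

$$4D_i\Delta A=3AD_iR-2D_i(AR).$$

Together with (18), this yields $\partial_T\partial_iR=-3A\,\partial_iR$. By (2), also $\partial_T\partial_i\mu=-3A\,\partial_i\mu$. Hence

$$\partial_T\partial_iU=-3A\,\partial_iU. \tag{19}$$

For the original solution, (4) and Step 1 give $H^2=U(\chi,x)+O(z^3)$. Apply $\partial_i$ and evaluate on $S$, where $\partial_iH=\partial_i\chi=0$. For each $x$, this shows that $\partial_iU$ vanishes at $T=\chi(f(x),x)$. By (19) it vanishes for all small $T$, so $U=U(T)$.

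Equations (2) and (18) now give

$$\tfrac32\,U_T=\Delta A-A\left[3U+4\pi(\mu+3p)\right]. \tag{20}$$

Comparing with (6), the original solution satisfies $H_t=\frac12U_T(\chi)$ on $S$.

*Step 3: the comparison solution.* Let $T(t)$ solve

$$T_{tt}=\tfrac12U_T(T),$$

with $T=0$ and $T_t=H(o)$ at $t=t(o)$. Then $T_t^2=U(T)$, since this holds initially. Consider

$$ds_0^2=-A(\psi_0+T(t))^2dt^2+\gamma_{T(t)},\qquad \mu=\mu(\psi_0+T(t)).$$

Its comoving flow is shear-free, with $H=T_t$. Equation (4) holds by the definition of $U$, and (5) is trivial. Equation (6) follows from (20), and (7) from (17). So this is an exact solution.

*Step 4: matching the data.* Along any curve in $S$ starting at $o$, the original solution obeys

$$d\chi=H\,dt,\qquad dH=\tfrac12U_T(\chi)\,dt .$$

The pair $(T(t),T_t(t))$ obeys the same system with the same initial values. Thus $\chi=T$ and $\chi_t=T_t$ on $S$.

Consequently $\psi-\psi_0-T$ and $h-h_0$ vanish to order 1 on $S$. The two solutions have the same Cauchy data, and local uniqueness gives $\sigma=0$ near $o$. ∎

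The passage from local to global uses a touching argument familiar from the theory of maximal developments [10].

**Lemma 4.** *Let a smooth tensor field $\mathcal T$ vanish near $\Sigma$. Suppose that, whenever it vanishes to infinite order on a piece of spacelike hypersurface, it vanishes near that piece. Then $\mathcal T\equiv0$.*

*Proof.* Suppose that $C=\operatorname{supp}\mathcal T\cap J^+(\Sigma)$ is nonempty, and choose $q\in I^+(C)$. The Lorentzian distance $d(\cdot,q)$ attains a positive maximum on the compact set $C\cap J^-(q)$, at a point $o\notin\Sigma$.

Take a point $r$ on a maximizing geodesic from $o$ to $q$, so close to $o$ that $o$ lies in a normal neighbourhood of $r$. For $x$ near $o$, let $\rho(x)$ be the length of the radial geodesic from $x$ to $r$. If $\rho(x)>\rho(o)$, then

$$d(x,q)\ge\rho(x)+d(r,q)>d(o,q),$$

so $x\notin C$.

Thus $\mathcal T$ vanishes on one side of the spacelike hypersurface $\rho=\rho(o)$, and hence to infinite order on it. It then vanishes near $o$, contradicting $o\in C$. The past of $\Sigma$ is treated in the same way. ∎

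*Proof of (a) and (b).* By (14), either $(H,H_t)=0$ on $\Sigma$, or this pair vanishes nowhere on $\Sigma$. In the first case Lemma 2 applies.

In the second case, (13) gives $F_1=F_2=0$ wherever $H\neq0$. Under (a), these equations extend to $\Sigma$ by continuity. Under (b), they also hold where $H=0$, by the last two lines of (13). Lemmas 1 and 3 then apply. In all cases $\sigma=0$ near $\Sigma$.

It remains to verify the hypothesis of Lemma 4. Let $\sigma$ vanish to infinite order on a connected spacelike piece $S$. If $(H,H_t)=0$ there, use Lemma 2.

Otherwise, suppose that $F_0=\dots=F_{n-1}=0$ at a point of $S$. At that point, (12) gives

$$\partial_t^nF_0=H^nF_n,\qquad\text{and}\qquad \partial_t^{2n}F_0=(2n-1)!!\,H_t^nF_n\quad\text{if }H=0 .$$

The left sides vanish by (10), so $F_n=0$. By induction and analyticity in $s$, we get $F(s)\equiv0$ on $S$. Lemma 3 gives $\sigma=0$ near $S$, and Lemma 4 completes the proof. ∎

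### 5.2 The onset of shear and the optimality of the orders

Let $\Sigma=\{t=0\}$ be comoving, with $\sigma=0$ on it. By (5), $H$ is constant on $\Sigma$. Put $e=1$ if $H\neq0$ and $e=2$ if $H=0$, so that $\psi-\psi|_{t=0}=O(t^e)$.

Suppose that $F_j=0$ on $\Sigma$ for all $j<n$, and set $m=en+1$. We claim that

$$\sigma_{ij}=\frac{1}{n!}\,\big[A\,(F_n)_{ij}\big]_{t=0}\int_0^t\big(\psi-\psi|_{t=0}\big)^n\,dt+O(t^{m+1}). \tag{21}$$

Indeed, suppose $\sigma=O(t^j)$. Only spatial derivatives occur in (11), so $X,Q,Z$ differ from their initial values by $O(t^{j+1})$. Taylor expansion of (9) gives

$$F_0=\frac{1}{n!}\,F_n\big|_{t=0}\,\big(\psi-\psi|_{t=0}\big)^n+O(t^{e(n+1)})+O(t^{j+1}).$$

Then (10) gives $\sigma=O(t^{\min(m,\,j+2)})$. Iterating from $j=1$ yields $\sigma=O(t^m)$, and one more integration yields (21).

**Corollary 1.** *Shear-free data on a comoving slice have a shear-free development if and only if $F_0=0$ and either $H=H_t=0$ or $F_1=F_2=0$. Otherwise the first time derivative of $\sigma$ that is not identically zero on $\Sigma$ has order 1, 2 or 3 when $\Theta\ne0$, and order 1, 3 or 5 when $\Theta=0$.*

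*Proof.* Necessity follows from (13) and (14). If $F_0=0$ and $H=H_t=0$, apply Lemmas 2 and 4 to $(\sigma,\Theta)$. If $F_0=F_1=F_2=0$, then (21) with $n=2$ gives the hypotheses of Theorem 1. The list of orders follows from (21) with $n=0,1,2$. ∎

Here $H_t$ is computed from the data by (6). All these conditions involve at most two spatial derivatives of $\gamma$ and $\mu$.

**Order 3 is necessary.** Fix $H_0\ne0$ and take the stiff equation of state $p=\mu-3H_0^2/4\pi$. On $r>0$, choose comoving data

$$\gamma=2\,dr^2+r^2d\Omega^2,\qquad \sigma=0,\qquad H=H_0,\qquad 16\pi\mu=r^{-2}+6H_0^2 . \tag{22}$$

This is the spatial metric of the singular static sphere of Misner and Zapolsky [11]. Since $R=r^{-2}$, the constraints hold. From (1), we may take $A=r$ and $\psi=-1/(3r)$.

Let $E=[dr\otimes dr]^{TF}$. For any function $u(r)$ on this cone, $[DDu]^{TF}=(u_{rr}-u_r/r)E$. Hence

$$A^{-1}[DDA]^{TF}=[\mathrm{Ric}(\gamma)]^{TF}=-\frac{E}{r^2},\qquad Q=\frac{E}{9r^4},\qquad X=-7AQ .$$

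By (16), $\alpha=4A$ and $\beta=14A^2$, with $A'=3A^2$. Therefore

$$F_0=0,\qquad F_1=12A^2(X+7AQ)=0,\qquad F_2=72A^3X+756A^4Q=28E .$$

Formula (21) gives

$$\sigma=\tfrac{14}{3}H_0^2\,r\,t^3E+O(t^4).$$

The shear vanishes to order 2, but not identically.

**Order 5 is necessary.** We seek data with $H=\sigma=0$ and $\gamma=dx^2+y(x)^2d\Omega^2$, and construct the equation of state along with them. The constraint (4) and the conditions $F_0=F_1=0$ read

$$-\frac{4y_{xx}}{y}+\frac{2(1-y_x^2)}{y^2}=16\pi\mu,$$

$$\frac{A_{xx}}{A}-\frac{y_xA_x}{yA}+\frac{y_{xx}}{y}+\frac{1-y_x^2}{y^2}=0,$$

$$\alpha'\Big(\psi_{xx}-\frac{y_x}{y}\psi_x+2A\psi_x^2\Big)+\beta'\psi_x^2=0 .$$

When $y,A,\lambda,\psi_x$ are nonzero, these can be solved successively for $y_{xx}$, $\psi_{xx}$ and $\lambda''$. Together with (2), they form an analytic first-order system in $x$ for

$$(y,\ y_x,\ \psi,\ \psi_x,\ \mu,\ p,\ A,\ \lambda,\ \lambda').$$

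Any local solution with $\mu+p>0$ has $\mu_x\neq0$. It therefore defines an analytic equation of state, with $dp/d\mu=\lambda/3A$.

The data (22) with $H_0=0$ solve this system, and they have $W\ne0$. Perturb their values at one point $x_0$ in two steps:

1. Lower $\lambda$ slightly, so that $0<dp/d\mu<1$.
2. Adjust $p$ slightly, so that $3H_t=\Delta A-4\pi A(\mu+3p)\neq0$. This is possible because $\Delta A$ at $x_0$ does not depend on $p(x_0)$.

By continuous dependence on the initial values, $W\ne0$ still holds near $x_0$. Thus $F_2\ne0$ by (15). For the development of these data on a small interval around $x_0$, (21) gives

$$\sigma=\tfrac1{40}\,\big[A\,H_t^2F_2\big]_{t=0}\;t^5+O(t^6).$$

The shear vanishes to order 4, but not identically. This completes the proof of Theorem 1. ∎

### 5.3 Rotation and viscosity

Bassett's theorem [6] states that $\Theta\,\omega=0$ at every event of a smooth shear-free perfect fluid solution with smooth $p(\mu)$ and $\mu+p\ne0$. We use it only for the necessity part of the next statement.

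**Corollary 2.** *Assume (R), and allow arbitrary vorticity. The flow is shear-free throughout $M$ if and only if one of the following holds on $\Sigma$:*

*(i) $\omega=0$, and $\sigma$ vanishes to order 5;*

*(ii) $\sigma$ and $\Theta$ vanish to order 1.*

*Proof.* Condition (i) suffices by Theorem 1. Condition (ii) suffices by Lemmas 2 and 4, applied to $(\sigma,\Theta)$.

Conversely, let $\sigma\equiv0$. If $\omega\equiv0$, then (i) holds. Otherwise $H=0$ on the nonempty open set $\Omega=\{\omega\ne0\}$, by [6].

Interpret $\partial_t$ as $AV$, and define $b$ on $M$ using projected derivatives. The system (14) holds off $\overline\Omega$, where the flow is irrotational. It holds on $\overline\Omega$ because both sides vanish. Since $(H,H_t)$ vanishes somewhere, it vanishes on $M$, which gives (ii). ∎

Next, add to $T_{\alpha\beta}$ a trace-free spatial stress $\pi_{\alpha\beta}$ obeying an Israel–Stewart law

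$$\tau\,\dot\pi_{\langle\alpha\beta\rangle}+\pi_{\alpha\beta}=-2\eta\,\sigma_{\alpha\beta}+(\text{terms linear in }\pi),\qquad \tau>0, \tag{23}$$

with smooth coefficients. We assume local uniqueness for the coupled system with data $\pi=0$. Conditions for the well-posedness of such systems are given in [12].

**Corollary 3.** *If $\pi=0$ on $\Sigma$ and the viscous solution satisfies (a) or (b) of Theorem 1, with $\omega=0$ on $\Sigma$ and (R), then $\sigma=\pi=0$ throughout $M$.*

*Proof.* If $\sigma$ vanishes to order $k$, then $\pi$ vanishes to order $k+1$ by (23). Compare the solution, in wave coordinates, with the perfect fluid development of the same data. The Einstein equations differ by $\pi$, and the Euler equations by its divergence.

Since $\Sigma$ is noncharacteristic for the Einstein–Euler system, these equations determine the normal derivatives recursively. They show that $\mu$, $V$ and $g$ agree to order at least $k+1$. The perfect fluid development therefore satisfies the hypotheses of Theorem 1, and is shear-free.

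That development also solves (23) with $\pi=0$, so by uniqueness the two solutions coincide near $\Sigma$. The same comparison works at any spacelike piece where $(\sigma,\omega,\pi)$ vanishes to infinite order, using the last part of the proof of Theorem 1. Lemma 4 applies to this triple. ∎

## 6. THE GEODESIC FLUID

We turn to Lyapunov stability in the geodesic case. No symmetry or equation of state is assumed, and heat flux, anisotropic stress and vorticity are allowed.

Let $t$ be proper time along a flow line. In a parallel frame, the matrix $B=(V_{i;j})$ satisfies

$$\dot B+B^2+Y=0. \tag{24}$$

A shear-free irrotational reference flow has $B=(\dot L/L)\mathbf 1$ and $Y=-(\ddot L/L)\mathbf 1$. Here $L(t)>0$ is defined for $t\ge0$, and $L(0)=1$.

Perturb the initial value of $B$ by an arbitrary matrix $C_0$, and perturb $Y$ by $\delta Y(t)$. Using the Frobenius norm, set

$$\varepsilon=|C_0|+\int_0^\infty L^2|\delta Y|\,dt,\qquad I(t)=\int_0^t\frac{dt}{L^2}.$$

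We call the shear-free condition *Lyapunov stable* if the solution exists for all $t\ge0$ when $\varepsilon$ is small, and $\sup_t|\sigma|\to0$ as $\varepsilon\to0$.

**Theorem 2.** *The shear-free condition is Lyapunov stable if and only if $\inf L>0$ and $I(\infty)<\infty$. Whenever $I(\infty)<\infty$ and $4\varepsilon I(\infty)\le1$, one has*

$$|\sigma(t)|\le 2\varepsilon/L(t)^2 .$$

*If $I(\infty)=\infty$, every nonzero pure shear perturbation with $\delta Y=0$ makes $\sigma$ diverge in finite time.*

The integral condition is the classical one that distinguishes non-principal solutions of a second-order linear equation [13].

*Proof.* The matrix $C=L^2\big(B-(\dot L/L)\mathbf 1\big)$ obeys

$$\dot C=-L^{-2}C^2-L^2\delta Y .$$

Let $\varepsilon>0$ and $4\varepsilon I(\infty)\le1$. As long as $|C|\le2\varepsilon$, we have $|C|\le\varepsilon+4\varepsilon^2I(t)<2\varepsilon$. The bound therefore persists for all time. Since $L^2\sigma$ is the symmetric trace-free part of $C$, this proves the estimate and sufficiency.

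For necessity, take $\delta Y=0$, and let $C_0\neq0$ be symmetric and trace-free. Its extreme eigenvalues satisfy $s_+>0>s_-$. Then $C=C_0(\mathbf 1+IC_0)^{-1}$, and the extreme eigenvalues of $\sigma$ differ by

$$\frac{s_+-s_-}{L^2(1+s_+I)(1+s_-I)}.$$

If $I(\infty)=\infty$, this diverges in finite time. If $I(\infty)<\infty$ but $\inf L=0$, it is unbounded however small $C_0$ is. ∎

For $L=(1+t)^n$ with $n>0$, the expansion is always positive, yet stability holds only for $n>1/2$.

This corrects the conclusion of [1] that $Y_{TF}=0$ and $\Theta>0$ suffice. That conclusion neglects the term $\int\exp(-\frac23\int\Theta\,dt)\,dt$ in the denominator of the exact solution given there. If the integral diverges, the denominator reaches zero for arbitrarily small initial shear of one sign.

The instability occurs within the class of fluids considered in [1]. Take

$$ds^2=-dt^2+\mathcal R_r^2\,dr^2+\mathcal R^2d\Omega^2,\qquad \mathcal R=L(t)\,[\,r+I(t)\kappa(r)\,],$$

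where $\kappa\ge0$ is a small, nonzero, smooth bump supported in $r>0$. The source is a geodesic anisotropic fluid without heat flux. Since $\ddot{\mathcal R}/\mathcal R=\ddot{\mathcal R}_r/\mathcal R_r=\ddot L/L$, it has $Y_{TF}=0$. Its shear scalar is

$$\frac{\dot{\mathcal R}_r}{\mathcal R_r}-\frac{\dot{\mathcal R}}{\mathcal R}=\frac{r\kappa_r-\kappa}{L^2(r+I\kappa)(1+I\kappa_r)} .$$

If $I(\infty)=\infty$, this diverges in finite time at the minimum of $\kappa_r$.

## 7. DISCUSSION

For a barotropic fluid, the persistence of shear-free motion can be decided at a single instant. The geodesic condition "$Y_{TF}=0$ at all times" is replaced, for non-static flows, by the three equations $F_0=F_1=F_2=0$ on a comoving slice. Shear may stay hidden until the third time derivative, or the fifth at a moment of time symmetry, but no longer.

When $W\not\equiv0$, the proof of Lemma 1 forces $X=Q=Z=0$, which gives Friedmann data. The condition $W\equiv0$ is thus necessary for the exceptional solutions of [5]. Here it is obtained from finitely many derivatives at one time.

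The hierarchy also gives a quantitative obstruction to small shear. Equations (10) and (12) give $HF_1=\partial_tF_0+\mathcal S_2$ and

$$H^3F_2=H\,\partial_t(HF_1)-H_t\,(HF_1)+\mathcal S_2 .$$

Combining these with (15) and $a=\lambda D\psi$, every irrotational solution satisfies

$$|\Theta|^3\,|W|\,|a|^2\le K\max_{j\le3}|\partial^j\sigma| .$$

The constant $K$ depends only on the equation of state, a compact range of $\mu$, and bounds on the metric, its inverse and finitely many of its derivatives in the comoving chart. Under such bounds, an expanding flow with $W\neq0$ can remain nearly shear-free in $C^3$ only if it remains nearly geodesic.

For accelerated flows this is a necessary condition for small shear, and we do not claim a full Lyapunov criterion. Theorem 1 also does not cover heat conduction, non-barotropic or non-analytic equations of state, or the special tilted hypersurfaces excluded by (R).
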